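\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{utver}[theor]{Proposition}
\newtheorem{sledst}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{exa}[theor]{Example}
\newtheorem{rem}[theor]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\Eu}{Eu}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\CC{({\mathbb C}^\star)}
\def\CP{\mathbb{CP}}
\def\gt{\mathfrak t}
\def\gs{\mathfrak s}
\def\cL{\mathcal L}
\def\cF{\mathcal F}
\def\cY{\mathcal Y}
\def\cO{\mathcal O}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\begin{center}{\Large\sc The exact genericity condition in Gauss--Bonnet for very affine varieties}\end{center}
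\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

\begin{quote}\small
{\sc Abstract.} On a subvariety $U$ of a complex torus, the rank drop locus of $k+1$ general invariant 1-forms represents the $k$-th characteristic class of $U$ in every toric compactification. Esterov gave a tropical sufficient condition for the forms to be general enough, when $k>\dim\sing U$.

We find the necessary and sufficient condition, for arbitrary singularities and every $k$ for which the identity is non-trivial: the wedge product of the forms must not vanish on any maximal cone of the single fan $\Trop_{k+1}U$. The identity then holds already in the Chow group of the closure of $U$. We also describe how it fails for the other forms, and give exact criteria for forms with Laurent polynomial coefficients.

The main tool is a purity theorem: in an irreducible family of very affine varieties over a smooth base, the tropical fan degenerates along a hypersurface.
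\end{quote}

\tableofcontents

\section{Introduction}

\noindent{\bf Gauss--Bonnet in a torus.} Let $U$ be a closed irreducible subvariety of dimension $d$ in $T=\CC^n$. If $U$ is smooth, a general invariant 1-form $\sum c_i\,dx_i/x_i$ has $(-1)^de(U)$ zeros on it \cite{fk,huh}, where $e$ is the Euler characteristic. More generally, the locus where $k+1$ general invariant forms become dependent on $U$ represents, up to sign, the Chern--Schwartz--MacPherson class $c^{SM}_k(U)$ in a toric compactification.

Huh \cite{huh} proved this for sch\"on $U$. Maxim, Rodriguez, Wang and Wu \cite{mrww} proved it in $\CP^n$ for all $U$, with the Chern--Mather class in place of $c^{SM}$; their Theorem 1.1 also yields the other smooth toric compactifications. Esterov \cite[Theorems 1.1 and 1.5]{est} proved it in every toric compactification for $k>\dim\sing U$, together with an explicit sufficient condition on the forms. We determine exactly which forms satisfy the identity.

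\head{Rank drop loci and their fans.} Let $M$ be the character lattice of $T$, let $N_\Z$ be the dual lattice, and put $N=N_\Z\otimes\R$. The invariant 1-forms make up the space $\gt^*=M\otimes\C$. Let $s$ be the dimension of the stabilizer of $U$ in $T$.

Consider regular 1-forms $w=(w_0,\ldots,w_k)$ on $T$, with $0\le k\le d$. Their {\it rank drop locus} $R(w)$ is the set of $x\in U$ at which they are linearly dependent on some limit of tangent spaces to the smooth part of $U$. Its components have dimension at least $k$. The cycle $Z(w)$ is the sum of the $k$-dimensional components; larger ones are discarded. The weight of a component is the number of branches into which it splits under a general perturbation of $w$ (see Section \ref{sproof}).

Following \cite{est}, we write $\Trop_kU$ for the weighted tropical fan of $Z(w)$ for general invariant $w$. Thus $\Trop_dU=\Trop U$, and we put $\Trop_kU=0$ for $k>d$. A {\it cone of} $\Trop_kU$ will mean a $k$-dimensional cone of non-zero weight. Invariant forms $w$ {\it vanish on a cone} if $w_0\wedge\ldots\wedge w_k$ restricts to zero on its linear span. For the cone generated by independent vectors $u_0,\ldots,u_k$, this is the equation $\det\bigl(w_i(u_j)\bigr)=0$.

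Let $\bar U$ be the closure of $U$ in a toric compactification. The Chern--Mather class $c^{Ma}_k(U)\in A_k(\bar U)$ is MacPherson's class \cite{mac} of the Euler obstruction $\Eu_U$, extended by zero to $\bar U$. For $k>\dim\sing U$ it equals $c^{SM}_k(U)$, and $Z(w)$ is the usual rank drop cycle of the smooth part.

\head{The exact condition.} For invariant forms and $k<s$, both $Z(w)$ and $c_k^{Ma}(U)$ are zero. Our main result covers all other $k$.

\begin{theor}\label{main}
Let $U$ have arbitrary singularities, and let $s\le k\le d$. For invariant forms $w_0,\ldots,w_k$ with complex coefficients, the following are equivalent.

{\rm (a)} The forms $w$ vanish on no cone of $\Trop_{k+1}U$.

{\rm (b)} The set $R(w)$ has pure dimension $k$, and for every toric compactification
\begin{equation}\label{GB}
[\overline{Z(w)}]=(-1)^{d-k}c^{Ma}_k(U)\quad\text{in }A_k(\bar U).
\end{equation}

{\rm (c)} $\Trop Z(w)=\Trop_kU$.

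{\rm (d)} The two sides of \eqref{GB} have the same degree with respect to an ample class on the toric variety of $\Sigma'$. Here $\Sigma'$ is the barycentric subdivision of any chosen smooth projective fan that contains $\Trop_jU$ in its $j$-skeleton for all $j$.

For any $w$, the right side of \eqref{GB} minus the left side is homologous to an effective cycle in every projective toric compactification.
\end{theor}

In particular, (a) is equivalent to the validity of \eqref{GB} in $H_{2k}(X)$ for all toric $X\supset T$.

\begin{rem}
1. Let $p$ be the projection along $\ker w$. The sufficient condition of \cite[Theorem 1.5]{est} has two parts:

$(*)$ for every $q>k$, the fibers of $p$ on $\Trop_qU$ have dimension at most $q-k-1$;

$(**)$ $p$ is injective on a dense open subset of $\Trop_kU$.

\noindent For real $w$, condition (a) is the instance $q=k+1$ of $(*)$. So that instance is necessary, and everything else can be dropped. As a result, the fans $\Trop_kU$ are computed from the top down with one tropicalization per step, avoiding the circularity handled in \cite[Construction 1.7]{est}.

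2. Let $k=0$, and let $U$ be smooth with $e(U)\ne0$. Then an invariant form has at most $|e(U)|$ isolated zeros, counted with multiplicity, and equality holds exactly when the form is non-zero on all rays of $\Trop_1U$. For sch\"on $U$, Sattelberger and van der Veer \cite{sv} found the codimension one components of the set of exceptional forms. We see that there are no others.

3. The condition is needed even for general plane curves, contrary to a remark in \cite[Section 6]{est}. The line $1+x+y=0$ has $e=-1$, but $dx/x$ has no zeros on it.
\end{rem}

\begin{exa}\label{ex1}
1. Let $U\subset\CC^3$ be given by a general combination of $1,x,x^2,y,xy,z$. Let $k=1$, and let $\ker w$ be spanned by $v=(2,1,2)$. Since $v$ takes distinct values on the five vertices of the Newton polytope, (a) holds. But $(**)$ fails: the rays $(1,0,0)$ and $(-1,-1,-2)$ of $\Trop_1U$ have the same projection.

2. It is not enough that $\ker w$ meets $\Trop_{k+1}U$ only at $0$. Take the surface $x+x^{-1}+y+y^{-1}+z+z^{-1}=c$ for general $c$, and $w=(dx/x,dy/y)$. The fan $\Trop_1U$ has eight rays $(\pm1,\pm1,\pm1)$, while $Z(w)=U\cap\{z=\pm1\}$ has four double rays $(\pm1,\pm1,0)$.
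\end{exa}

For the CSM class of a singular variety, write $1_U=\sum_i(-1)^{d-\dim U_i}n_i\Eu_{U_i}$ with distinct irreducible $U_i$ and $n_i\ne0$. Let $Z_i(w)$ be the rank drop cycle of $U_i$, taken to be zero if $\dim U_i<k$.

\begin{sledst}\label{csm}
We have $(-1)^{d-k}c_k^{SM}(U)=\sum_in_i[\overline{Z_i(w)}]$ in $A_k(\bar U)$ for every toric compactification, provided that $w$ satisfies {\rm (a)} for each $U_i$ with $\Trop_kU_i\ne0$. If all $n_i$ are positive, this condition is also necessary.
\end{sledst}

The $n_i$ are positive for local complete intersections, because the shifted constant sheaf is then perverse.

\head{Forbidden forms.} It is asked in \cite[Section 6]{est} how $\Trop Z(w)$ changes when $w$ reaches a forbidden direction. By the {\it corner locus} of a piecewise linear function we mean its tropical divisor, whose weights are positive where the function is convex and negative where it is concave.

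\begin{theor}\label{wall}
Let $s\le k<d$.

1. For any invariant $w$, the fans $\Trop Z(w)$ and $\Trop_kU$ coincide outside the union of those cones of the fans $\Trop_jU$, $j>k$, on which $w$ vanishes.

2. Let $L$ be the span of a cone of $\Trop_{k+1}U$, and let $w$ be general among the invariant tuples vanishing on $L$. Then $R(w)$ has pure dimension $k$, and $\Trop_kU-\Trop Z(w)$ is the corner locus of a piecewise linear function $\psi\ge0$ on $L$. The support of $\psi$ is the union of the cones of $\Trop_{k+1}U$ contained in $L$.
\end{theor}

The fans $\Trop_jU$ do not determine the defect itself. The curves $y=1+x+x^2$ and $y=1+x^2$ have the same fans $\Trop_0$ and $\Trop_1$, but $dy/y$ has one zero on the first and none on the second. For a hypersurface with general coefficients and a coordinate projection, $\Trop Z(w)$ is computed from the support of the equation in \cite{eci,evy}.

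\head{Non-invariant forms.} Fix non-empty finite sets $A_0,\ldots,A_k\subset M$, and consider the forms
$$w_i=\sum_{a\in A_i}x^a\xi_{i,a},\qquad \xi_{i,a}\in\gt^*.$$
For $u\in N_\Z$, let $w_i^u$ be the sum of the terms on which $u|_{A_i}$ is minimal. Let $\Lambda\subset T\times\gt^*$ be the conormal variety of $U$, and let $\Lambda^u$ be the limit of its translates $t^{-u}\Lambda$ as $t\to0$. Call $u$ {\it critical} for $w$ if $\bigl(x,\sum c_iw_i^u(x)\bigr)\in\Lambda^u$ for some $x\in T$ and some $c\ne0$.

We write $\Trop A$ for the tropical hypersurface dual to the convex hull of $A$, and $h_j$ for the complete symmetric polynomial of degree $j$. Fans are multiplied by stable intersection.

\begin{theor}\label{noninv}
Let $0\le k\le d$ and $\cF=\sum_{j\ge0}h_j(\Trop A_0,\ldots,\Trop A_k)\cdot\Trop_{k+j}U$.

1. For general coefficients $\xi_{i,a}$ we have $\Trop Z(w)=\cF$.

2. If $\cF\ne0$, this equality holds for a given $w$ if and only if the critical vectors of $w$ lie in a finite union of $k$-dimensional subspaces.
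\end{theor}

For $k=0$, part 1 answers the first question on non-invariant forms in \cite[Section 6]{est}, with no assumption on the support. For $k=0$ and $U=T$, part 2 is the unmixed case of Bernstein's criterion \cite{ber}.

The differential of a general polynomial is not a general form. The next result gives an exact version of the count in \cite[Theorem 1.9]{est}.

\begin{theor}\label{exact}
Let $g$ be a general linear combination of monomials from a finite set $A\subset M$, and put $\cF_r=\sum_{j\ge0}(\Trop A)^j\cdot\Trop_{j+r}U$. Assume $\cF_0\ne0$. Then $\deg Z(dg)\le\deg\cF_0$, with equality if and only if the function $\nu(u)=\min_{a\in A}a(u)$ vanishes on no ray of $\cF_1$.
\end{theor}

\head{Purity of tropical degenerations.} The reason why one fan suffices in Theorem \ref{main} is a general fact about families. Let $B$ be a smooth irreducible quasi-projective variety. Let $V\subset T\times B$ be closed, irreducible, dominant over $B$, and of dimension $\dim B+k$. Denote by $[V_b]$ the sum of the $k$-dimensional components of the fiber $V_b$, taken with the intersection multiplicities of $V$ and $T\times\{b\}$.

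\begin{theor}\label{purity}
The set $\Delta$ of points $b\in B$ at which $\Trop[V_b]$ differs from its generic value is closed, and is empty or of pure codimension one. For $b\notin\Delta$ the fiber $V_b$ has pure dimension $k$.
\end{theor}

For $k=0$, this is a form of Jelonek's theorem on the non-properness set \cite{jel}. Purity theorems of the same flavor for the Euler characteristic of the fiber are proved in \cite{adv,mh}.

\head{The structure of the paper.} Section \ref{sfam} proves Theorem \ref{purity}. Section \ref{scon} studies the conormal variety at the toric boundary. Section \ref{sproof} combines the two to prove Theorems \ref{main}, \ref{noninv} and \ref{exact}. Section \ref{swall} proves Theorem \ref{wall}, and Section \ref{sdisc} lists what remains open. Unlike \cite{est}, we use resolution of singularities in the proofs, although the resulting conditions do not refer to it.

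\section{Families of very affine varieties}\label{sfam}

\noindent{\bf Toric conventions.} From now on, toric compactifications $X\supset T$ are smooth and projective, unless called arbitrary. An arbitrary one is dominated by a smooth projective one. For a cone $\sigma$ of the fan of $X$, let $O_\sigma$ be its orbit and $D_\sigma$ the orbit closure. Let $X^{(j)}$ be the union of the orbits of codimension at least $j$. If $u\in N_\Z$ is in the relative interior of $\sigma$, then $a\mapsto\lim_{t\to0}t^ua$ is the projection $T\to O_\sigma$.

We use intersection theory as in \cite{ful}, and the following dictionary \cite{fs}, \cite[Chapter 6]{ms}. For an effective $k$-cycle $Z$ in $T$, the fan $\Trop Z$ lies in the $k$-skeleton of the fan of $X$ if and only if $\bar Z$ misses $X^{(k+1)}$. We then say that $X$ {\it refines} $\Trop Z$. In this case the weight of a $k$-dimensional cone $\sigma$ is $\bar Z\cdot D_\sigma$, and these numbers determine the homology class of $\bar Z$. So two effective cycles have the same fan if and only if their closures are homologous in every $X$. The product of classes corresponds to stable intersection of fans.

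\begin{lemma}\label{dim}
If a closed set $F\subset X$ misses $X^{(k+1)}$, then $\dim(F\cap O_\sigma)\le k-\dim\sigma$ whenever $F\cap O_\sigma\neq\varnothing$.
\end{lemma}
\begin{proof}
Use descending induction on $\dim\sigma$. If $F\cap O_\sigma$ is finite and non-empty, then $\dim\sigma\le k$ by assumption. Otherwise, let $C$ be the closure of a component of maximal dimension. Since $C$ is complete and $O_\sigma$ is affine, $C$ meets the divisor $D_\sigma\setminus O_\sigma$, in dimension $\dim C-1$. By induction, $\dim C-1\le k-\dim\sigma-1$.
\end{proof}

\head{Adapted compactifications.} Let $B$ be quasi-projective, let $V\subset T\times B$ be closed and irreducible, and let $\bar V$ be its closure in $X\times B$.

\begin{defin}
We call $X$ {\it adapted} to $V$ if $\dim\bar V\cap(O_\sigma\times B)\le\dim V-\dim\sigma$ for all $\sigma$.
\end{defin}

The next lemma is a relative version of Tevelev's construction \cite{tev}.

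\begin{lemma}\label{adapt}
1. Adapted compactifications exist.

2. Let $X$ be adapted, and let $(y,b)\in\bar V$ with $y=\lim_{t\to0}t^ua$. Then there are an integer $l>0$ and holomorphic germs $a(t)\in T$, $b(t)\in B$ with $a(0)=a$, $b(0)=b$ and $(t^{lu}a(t),b(t))\in V$ for $t\ne0$.

3. Let $X$ be adapted, and let $X'\to X$ be a toric modification. Then the closure of $V$ in $X'\times B$ is the full preimage of $\bar V$, and $X'$ is adapted.
\end{lemma}
\begin{proof}
The variety $W=\{(x,g,b)\in X\times T\times B\mid(gx,b)\in\bar V\}$ is isomorphic to $T\times\bar V$. Its fiber over $x\in O_\sigma$ has dimension $\dim\sigma+\dim\bar V\cap(O_\sigma\times B)$. So $X$ is adapted if and only if all fibers of $W\to X$ have dimension at most $\dim V$.

1. Let $\bar B$ be a projective closure of $B$. Send $x\in T$ to the closure of $x^{-1}V$ in $\CP^n\times\bar B$. This is an orbit map of $T$ to the Hilbert scheme, so it extends to some $X$. Being irreducible, $W$ lies in the pullback of the universal family, whose fibers have dimension $\dim V$.

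2. Pull $W$ back along $\C\to X$, $t\mapsto t^ua$. Since $X$ is smooth, every component of the pullback has dimension at least $\dim V+1$, so none lies over $t=0$. Apply the curve selection lemma at the point $(0,1,b)$.

3. Write $y'\in X'$ as $\lim t^ua$. If its image $y$ satisfies $(y,b)\in\bar V$, then the arc of part 2 tends to $(y',b)$ in $X'\times B$. This proves the first claim. The second follows because an orbit map $O_{\sigma'}\to O_\sigma$ has fibers of dimension $\dim\sigma-\dim\sigma'$.
\end{proof}

\head{Limit cycles.} Now let $V$ and $B$ be as in Theorem \ref{purity}. In an arbitrary toric compactification, denote the fiber of $\bar V$ over $b$ by $F_b$. It is non-empty, and its components have dimension at least $k$. It carries the refined Gysin class $\beta_b=b^![\bar V]\in A_k(F_b)$. The homology class $\beta$ of $\beta_b$ in the compactification does not depend on $b$. We write $\bar Z_b$ for the closure of the cycle $[V_b]$.

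Fix an adapted $X$, and put
$$\Delta=\{b\in B\mid F_b\cap X^{(k+1)}\ne\varnothing\}.$$
This set is closed. It is not all of $B$, because $\dim\bar V\cap(X^{(k+1)}\times B)<\dim B$.

\begin{utver}\label{limit}
1. If $b\notin\Delta$, then $V_b$ has pure dimension $k$, and $\beta_b=[\bar Z_b]$ in an arbitrary toric compactification.

2. For any $b$, the class $\beta-[\bar Z_b]$ is effective in an arbitrary projective toric compactification.

3. If $b\in\Delta$, this class is non-zero in the barycentric subdivision $X'$ of $X$.

Thus $\Delta$ is the set where $\Trop[V_b]$ differs from its generic value, and this value is non-zero.
\end{utver}
\begin{proof}
1. By Lemma \ref{adapt}.3, the fiber $F_b$ misses the orbits of codimension higher than $k$ in every modification of $X$. By Lemma \ref{dim}, it has dimension $k$ there, and $\dim(F_b\setminus T)<k$. Hence $V_b\ne\varnothing$, and $\beta_b$ is the closure of its restriction $[V_b]$ to $T$. Push this equality forward to an arbitrary compactification.

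2. Take any $y\in F_b$. As $\bar V$ is irreducible, there is a smooth pointed curve $(C,0)\to(\bar V,(y,b))$ whose projection $c:C\to B$ sends $C\setminus0$ to $B\setminus\Delta$. Over $C\setminus0$, the pullback $c^![\bar V]$ is an effective $(k+1)$-cycle supported on the whole of $\bar V\times_BC$. Let $G$ be the closure of this cycle, and $G_0$ its fiber over $0$. Then $G_0$ is an effective $k$-cycle of class $\beta$, and its support contains $y$.

All components of $\bar V\times_BC$ have dimension at least $k+1$. So, near a general point of a $k$-dimensional component of $V_b$, none of them lies over $0$. There we have $G=c^![\bar V]$, and therefore $G_0=b^![\bar V]$. Hence $G_0-\bar Z_b$ is an effective cycle. It is non-zero if $y$ is outside the support of $\bar Z_b$, and then so is its homology class.

3. Let $F_b$ meet $O_\sigma\subset X$ with $\dim\sigma>k$. The fan of $X'$ has a ray in the relative interior of $\sigma$. By Lemma \ref{adapt}.3, the set $F_b\setminus T$ in $X'$ has dimension at least $\dim\sigma-1\ge k$. So it contains a point $y$ outside the support of $\bar Z_b$, and the proof of part 2 applies.
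\end{proof}

\head{Proof of Theorem \ref{purity}.} It remains to show that $\Delta$ has codimension at most one at each of its points $b$. We degenerate a linear section of $X$ into $X^{(k+1)}$, as in the displacement rule of \cite{fs}. Choose a $(k+1)$-dimensional cone $\sigma$ and a point $y\in F_b\cap D_\sigma$.

\smallskip
I. Let $\Phi$ be the space of $(k+1)$-tuples of sections of a very ample line bundle on $X$, and let $Y_\phi$ be the zero set of $\phi\in\Phi$. The set
$$\nabla=\{(b',\phi)\in B\times\Phi\mid F_{b'}\cap Y_\phi\ne\varnothing\}$$
is the image, under a proper map, of a vector bundle over $\bar V$ of total dimension $\dim B+\dim\Phi-1$. This map has a finite non-empty fiber: take $b'\notin\Delta$ and a general $\phi$ vanishing at a point of $F_{b'}$. So $\nabla$ is a hypersurface in the smooth variety $B\times\Phi$.

\smallskip
II. Fix $\phi$ such that $Y=Y_\phi$ is transversal to all orbits. Then $Y\cap T$ is dense in $Y$. Moreover, $Y$ misses the orbits of dimension at most $k$, and so meets every orbit of dimension $k+1$.

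Complete $\sigma$ to a maximal cone. This gives a chart with coordinates $(x',x'')\in\C^{k+1}\times\C^{n-k-1}$, in which $D_\sigma=\{x'=0\}$. Choose $v=(v',-v'')\in N_\Z$, with all entries of $v'$ and $v''$ positive, outside all proper subspaces spanned by rays of the fan. Let $\cY\subset X\times\C$ be the closure of $\{(t^vx,t)\mid x\in Y,\ t\ne0\}$. We claim that its zero fiber satisfies
$$D_\sigma\subset\cY_0\subset X^{(k+1)}.$$

Indeed, $Y$ meets the open orbit of $\{x''=0\}$ transversally, so it contains a graph $x'=\theta(x'')$ over a neighborhood of $x''=0$. For any $a$ and small $t$, the set $t^vY$ thus contains the point $(t^{v'}\theta(t^{v''}a),a)$, which tends to $(0,a)$. This gives the first inclusion.

For the second, write a point of $\cY_0\cap O_\tau$ as the limit of an arc $t^{lv}x(t)$ with $l>0$ and $x(t)\in Y\cap T$ for $t\neq 0$. Since $x(0)\in Y$, the valuation $u$ of $x(t)$ lies in a cone of dimension at most $n-k-1$. Also $lv+u\in\tau$. By the choice of $v$, these two cones together span $N$, so $\dim\tau\ge k+1$.

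\smallskip
III. Consider
$$I=\{(x,b',t)\in X\times B\times\C\mid(x,b')\in\bar V,\ (x,t)\in\cY\}.$$
Since $\cY$ has pure codimension $k+1$ in a smooth variety, all components of $I$ have dimension at least $\dim B$. The part $I_0$ over $t=0$ lies in $\bar V\cap(X^{(k+1)}\times B)$, which has smaller dimension. So the point $(y,b,0)\in I_0$ is in the closure of $I\setminus I_0$.

Let $H\subset B\times\C^\star$ be the projection of $I\setminus I_0$. It is the preimage of $\nabla$ under $(b',t)\mapsto(b',t^v\phi)$, so all its components have dimension at least $\dim B$. Its closure $\bar H\subset B\times\C$ contains $(b,0)$. Hence $\bar H\cap\{t=0\}$ has dimension at least $\dim B-1$ at $b$. As $X$ is complete, this set lies in the projection of $I_0$, and therefore in $\Delta$. \hfill$\square$

\section{The conormal variety at infinity}\label{scon}

The conormal variety $\Lambda\subset T\times\gt^*$ is irreducible of dimension $n$. Its fiber over $x\in U$ is the union of the annihilators of the limits of tangent spaces at $x$. Let $\bar\Lambda$ be its closure in $X\times\gt^*$, and let $\gamma:\bar\Lambda\to\gt^*$ be the projection, which is proper. For a rational subspace $L\subset N$, denote the corresponding subtorus by $T_L$.

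\head{Zeros of logarithmic forms.} We use a standard form of Sard's lemma. For a morphism $g$ from a smooth variety to a torus $T'$, the set
\begin{equation}\label{sard}
\{(g(z),\xi)\mid\xi\text{ is an invariant form and }g^*\xi\text{ vanishes at }z\}
\end{equation}
is isotropic in the cotangent bundle of $T'$. So it has dimension at most $\dim T'$.

Let $f:Y\to X$ be a morphism from a smooth connected projective variety. Assume that $Y^\circ=f^{-1}(T)$ is the complement of a simple normal crossing divisor $E$. Put
$$K=\{(z,\xi)\in Y\times\gt^*\mid f^*\xi\text{ vanishes at }z\text{ as a section of }\Omega^1_Y(\log E)\}.$$
We also write $f$ for the induced map $K\to X\times\gt^*$.

\begin{lemma}\label{strata}
Every connected stratum $S$ of $(Y,E)$ is mapped into a single orbit $O_\tau$. Moreover:

1. The set $f(K|_S)$ has dimension at most $n$, and less than $n$ if $S\subset E$.

2. If $(z,\xi)\in K|_S$ and $\xi\in\tau^\perp$, then $(f|_S)^*\xi$ vanishes at $z$. Here $\xi$ is regarded as an invariant form on $O_\tau$.
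\end{lemma}
\begin{proof}
Near $z\in S$, write $f=z_1^{u_1}\cdots z_r^{u_r}g$. Here $z_1,\ldots,z_r$ are local equations of the components of $E$ through $S$, the map $g$ is regular with values in $T$, and $u_i\in N_\Z$. No $u_i$ is zero, since $f(E)\cap T=\varnothing$. Let $T'$ be the quotient of $T$ by the subtorus generated by the $u_i$. The maps $g$ glue to a morphism $g':S\to T'$.

The point $f(z)$ lies in $O_\tau$, where $\tau$ contains $\sum u_i$ in its relative interior. A neighborhood of $z$ is mapped to the affine chart of $\tau$, so all $u_i$ lie in $\tau$. Thus $f|_S$ is $g'$ followed by the projection $T'\to O_\tau$.

We have $f^*\xi=\sum\xi(u_i)\,dz_i/z_i+g^*\xi$. So $(z,\xi)\in K$ if and only if $\xi$ descends to $T'$ and $g'^*\xi$ vanishes at $z$. This gives part 2. Part 1 follows from \eqref{sard}, since $\dim T'<n$ for $r>0$.
\end{proof}

If $f$ is a resolution of $\bar U$ as above, then the closed set $f(K)$ contains $\bar\Lambda$. Applying part 2 and \eqref{sard} to the maps $S\to O_\tau\to T/T_L$, we get the following for every $X$.

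\begin{sledst}\label{iso}
For a cone $\tau$ and a rational subspace $L\supset\tau$, the image of $\bar\Lambda\cap(O_\tau\times L^\perp)$ in $(T/T_L)\times L^\perp$ has dimension at most $n-\dim L$.
\end{sledst}

\head{The class of the conormal variety.} Let $\C^\star$ act by scaling $\gt^*$, and let $\zeta$ be the first Chern class of its weight one character. In equivariant Chow groups \cite{eg} we have
$$A_n^{\C^\star}(\bar U\times\gt^*)\cong\bigoplus_jA_j(\bar U)\,\zeta^j.$$
Define $\lambda_j\in A_j(\bar U)$ by $[\bar\Lambda]=\sum_j\lambda_j\zeta^j$.

\begin{utver}\label{mather}
We have $\lambda_j=(-1)^{d-j}c_j^{Ma}(U)$ in $A_j(\bar U)$.
\end{utver}

After pushing forward to $X$, this is a case of \cite[Theorem 1.1]{mrww}. We give a proof that works in $\bar U$. It uses two known facts about $f:Y\to X$ as above, where $q=\dim Y$.

-- MacPherson's class of $1_{Y^\circ}$ is $c(T_Y(-\log E))\cap[Y]$, see \cite{alu}.

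-- Characteristic cycles, normalized by $CC(\Eu_U)=(-1)^d\Lambda$, commute with proper direct images \cite{ken}, \cite[Proposition 9.4.2]{ks}. That is, $(-1)^qCC(f_*1_{Y^\circ})$ is the push-forward to $T\times\gt^*$ of the refined pullback of the zero section under $Y^\circ\times\gt^*\to T^*Y^\circ$.

\begin{proof}
We show that every constructible function $\varphi$ on $U$ satisfies
$$[\overline{CC(\varphi)}]=\sum_j(-\zeta)^jc_j(\varphi),$$
where $c_j(\varphi)\in A_j(\bar U)$ is MacPherson's class of its extension by zero. The case $\varphi=\Eu_U$ is the claim. By resolution of singularities and additivity, we may assume that $\varphi=f_*1_{Y^\circ}$ with $f(Y)\subset\bar U$.

The set $K$ is the zero set of an equivariant section of $\Omega^1_Y(\log E)$, twisted by the weight one character, on $Y\times\gt^*$. Let $\kappa\in A_n^{\C^\star}(K)$ be its localized top Chern class. Its image in $Y\times\gt^*$ is
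$$\sum_j\zeta^jc_{q-j}(\Omega^1_Y(\log E))\cap[Y]=(-1)^q\sum_j(-\zeta)^jc_j(1_{Y^\circ}).$$
By Lemma \ref{strata}.1, the class $f_*\kappa$ is a combination of the $n$-dimensional components of $f(K)$, and all of these meet $T\times\gt^*$. So it is the closure of its restriction to $T\times\gt^*$, which is $(-1)^qCC(\varphi)$. Now use $f_*c_j(1_{Y^\circ})=c_j(\varphi)$.
\end{proof}

\head{Boundary strata.} Let $X$ be adapted to $\Lambda$, viewed as a subvariety of $T\times B$ with $B=\gt^*$. Then $\Lambda_\sigma=\bar\Lambda\cdot(D_\sigma\times\gt^*)$ is an effective cycle of dimension $n-\dim\sigma$, supported on the whole intersection. We use the same letter for its support.

\begin{lemma}\label{res}
We have $\Lambda_\sigma\subset D_\sigma\times\sigma^\perp$.
\end{lemma}
\begin{proof}
Let $(y,\xi)\in\bar\Lambda$ with $y\in O_\tau$ and $\tau\supset\sigma$. Take any lattice point $u$ in the relative interior of $\tau$. Lemma \ref{adapt}.2 gives an arc $(t^{lu}a(t),\xi(t))$ in $\Lambda$ with $\xi(0)=\xi$. The tautological form $\sum\xi_i\,dx_i/x_i$ vanishes on the smooth part of $\Lambda$. Hence it vanishes on this arc, as one sees by lifting the arc to a resolution. Its residue at $t=0$ is $l\,\xi(u)$. So $\xi(u)=0$ for all such $u$.
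\end{proof}

Since $\dim\Lambda_\sigma=\dim\sigma^\perp$, we can write $\gamma_*\Lambda_\sigma=m_\sigma[\sigma^\perp]$ with $m_\sigma\ge0$. Here $m_\sigma>0$ if and only if $\gamma(\Lambda_\sigma)=\sigma^\perp$. Pushing forward from $D_\sigma\times\sigma^\perp$ to $D_\sigma\times\gt^*$ multiplies equivariant classes by $\zeta^{\dim\sigma}$. Therefore, in $D_\sigma\times\sigma^\perp$,
\begin{equation}\label{weights}
[\Lambda_\sigma]=\sum_{j\ge0}(\lambda_{j+\dim\sigma}\cdot D_\sigma)\,\zeta^j,\qquad\text{and so}\qquad m_\sigma=\deg(\lambda_{\dim\sigma}\cdot D_\sigma).
\end{equation}

\begin{lemma}\label{image}
1. For every irreducible component $C$ of $\Lambda_\tau$, there is a cone $\sigma\supset\tau$ with $m_\sigma>0$ and $\gamma(C)=\sigma^\perp$.

2. We have $\gamma(\bar\Lambda)=\gs^\perp$, where $\gs$ is the Lie algebra of the stabilizer of $U$.
\end{lemma}
\begin{proof}
1. Let $c$ be the codimension of $\gamma(C)$ in $\gt^*$. Every fiber of $C\to\gamma(C)$ is a closed subset of $D_\tau$ of dimension at least $c-\dim\tau$. By Lemma \ref{dim} it meets $X^{(c)}$, and hence some $D_\sigma$ with $\sigma\supset\tau$ and $\dim\sigma=c$. Being irreducible, $\gamma(C)$ lies in $\gamma(\Lambda_\sigma)\subset\sigma^\perp$ for one such $\sigma$. The dimensions force equality.

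2. Part 1 for $\tau=0$ gives $\gamma(\bar\Lambda)=\sigma^\perp$. So the span of $\sigma$ is tangent to $U$ at all smooth points, and $\sigma\subset\gs$. The inclusion $\gamma(\bar\Lambda)\subset\gs^\perp$ is clear.
\end{proof}

Part 2 is a form of \cite[Theorem 1.11]{est}.

\section{The proof of the Gauss--Bonnet theorems}\label{sproof}

\noindent{\bf The family of rank drop loci.} Let $0\le k\le d$. Let $B$ be the vector space of all tuples $w$ with supports $A_0,\ldots,A_k$, and put
$$V=\{(x,w)\in T\times B\mid x\in R(w)\}.$$
Choose $X$ adapted to $\Lambda$, with a fan refining the normal fans of the convex hulls of the $A_i$. The monomials of $A_i$ generate a line bundle $\cL_i$ on $X$, and $w_i$ is a section of $\cL_i\otimes\gt^*$.

Let $\pi:Q\to X$ be the bundle of lines in $\bigoplus\cL_i^{-1}$. Taking linear combinations of the $w_i$ defines a surjection of vector bundles on $Q$,
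$$Q\times B\to\cO(1)\otimes\gt^*.$$
The target contains the twisted cone $\bar\Lambda\otimes\cO(1)$, which is locally the product of $\bar\Lambda$ and an open subset of $\CP^k$. Let $\tilde V\subset Q\times B$ be its preimage. Then $\tilde V$ is irreducible of dimension $\dim B+k$, and its part over $O_\sigma$ has codimension at least $\dim\sigma$.

Over $T$, the projection of $\tilde V$ to $X\times B$ has image $V$. So $V$ is closed and irreducible, and $\tilde V$ is mapped onto $\bar V$. This map is birational, because a general dependent $(k+1)$-tuple of covectors on a $d$-dimensional space satisfies only one relation. Hence $\dim V=\dim B+k$, the variety $X$ is adapted to $V$, and
\begin{equation}\label{fiber}
F_w=\Bigl\{y\in X\ \Bigm|\ \Bigl(y,\sum c_iw_i(y)\Bigr)\in\bar\Lambda\text{ for some }c\ne0\Bigr\},
\end{equation}
in any local trivializations of the $\cL_i$.

The precise definition of the rank drop cycle is $Z(w)=[V_w]$. It agrees with the description in the introduction, since general fibers of $V\to B$ are reduced. If $V$ is not dominant, all components of all fibers have dimension higher than $k$, and $Z(w)=0$.

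The class $w^![\tilde V]$ is the pullback of $\bar\Lambda\otimes\cO(1)$ by a section of $\cO(1)\otimes\gt^*$. By the definition of the $\lambda_j$, it equals $\sum_jc_1(\cO(1))^j\cap\pi^*\lambda_j$ on $\pi^{-1}\bar U$. Pushing forward, we get
\begin{equation}\label{class}
\beta_w=\sum_{j\ge0}h_j\bigl(c_1(\cL_0),\ldots,c_1(\cL_k)\bigr)\cap\lambda_{k+j}\quad\text{in }A_k(\bar U).
\end{equation}
This class is zero if $V$ is not dominant.

\head{Invariant forms.} Take all $A_i=\{0\}$. Then $\beta_w=\lambda_k$. By \eqref{fiber} and Lemma \ref{image}.2, the fiber $F_w$ is non-empty exactly when a non-trivial combination of the $w_i$ lies in $\gs^\perp$. So $V$ is dominant if and only if $k\ge s$. For $k<s$ we get $Z(w)=0$ and $\lambda_k=0$, as claimed in the introduction.

Proposition \ref{limit}.1 and \eqref{weights} now show, for every $k$, that
\begin{equation}\label{tropk}
\Trop_kU=\sum_{\dim\sigma=k}m_\sigma\,\sigma.
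\end{equation}

\begin{lemma}\label{test}
If $X_0$ refines $\Trop_jU$ for all $j$, then $X_0$ is adapted to $\Lambda$.
\end{lemma}
\begin{proof}
Take an adapted modification $X\to X_0$. Let $(y,\xi)$ be a point of the closure of $\Lambda$ in $X_0\times\gt^*$, with $y\in O_\tau$. It lifts to a point of $\Lambda_{\tau'}$, where the cone $\tau'$ of $X$ meets the relative interior of $\tau$. By Lemma \ref{image}.1, we have $\xi\in\sigma'^\perp$ for some $\sigma'\supset\tau'$ with $m_{\sigma'}>0$. By \eqref{tropk} and the assumption, $\sigma'$ lies in a cone $\sigma$ of $X_0$ of the same dimension, and $\tau$ is a face of $\sigma$. Hence $\xi\in\tau^\perp$. Corollary \ref{iso}, with $L$ the span of $\tau$, gives the required dimension bound.
\end{proof}

\head{Proof of Theorem \ref{main}.} Let $X$ be the toric variety of the fan chosen in (d), before the subdivision. It is adapted by Lemma \ref{test}. By \eqref{fiber}, the set $\Delta$ is the union, over the $(k+1)$-dimensional cones $\sigma$, of the closed sets
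$$\Delta_\sigma=\Bigl\{w\ \Bigm|\ \sum c_iw_i\in\gamma(\Lambda_\sigma)\text{ for some }c\ne0\Bigr\}.$$

If $m_\sigma>0$, then $\gamma(\Lambda_\sigma)=\sigma^\perp$. In this case $\Delta_\sigma$ is the hypersurface of tuples vanishing on $\sigma$.

If $m_\sigma=0$, then $\gamma(\Lambda_\sigma)$ is empty or a cone of codimension at least $k+2$ in $\gt^*$. The pairs $(c,w)$ with $\sum c_iw_i\in\gamma(\Lambda_\sigma)$ then have codimension at least $k+2$ in $\CP^k\times B$. So $\Delta_\sigma$ has codimension at least 2.

By Theorem \ref{purity}, $\Delta$ has no components of codimension 2 or more. It is therefore the union of the sets $\Delta_\sigma$ with $m_\sigma>0$. In view of \eqref{tropk}, this means that (a) is equivalent to $w\notin\Delta$.

Recall that $\beta_w=\lambda_k=(-1)^{d-k}c_k^{Ma}(U)$ by Proposition \ref{mather}. Both sides are compatible with push-forward to an arbitrary compactification. If $w\notin\Delta$, Proposition \ref{limit} gives (b) and (c), and (b) implies (d). If $w\in\Delta$, it shows that (c) fails, and that the two sides of \eqref{GB} differ by a non-zero effective class on the toric variety of $\Sigma'$. So (b) and (d) fail too. The last assertion of the theorem is Proposition \ref{limit}.2. \hfill$\square$

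\head{Proof of Corollary \ref{csm}.} We have $(-1)^{d-k}c_k^{SM}(U)=\sum_in_i(-1)^{\dim U_i-k}c_k^{Ma}(U_i)$. If $\Trop_kU_i=0$, then $k$ is below the dimension of the stabilizer of $U_i$ or above $\dim U_i$, so $Z_i(w)$ and $c_k^{Ma}(U_i)$ vanish. Apply Theorem \ref{main} to the other $U_i$. For the necessity, take one fan $\Sigma'$ that serves in (d) for all $U_i$. The defects of degree are non-negative, so they cannot cancel. \hfill$\square$

\head{Proof of Theorem \ref{noninv}.} The fan of $c_1(\cL_i)$ is $\Trop A_i$, and the fan of $\lambda_j$ is $\Trop_jU$. So the fan of the class \eqref{class} is $\cF$. If $V$ is not dominant, then $\cF=0=\Trop Z(w)$. Otherwise, Proposition \ref{limit} shows that $\Trop Z(w)=\cF$ exactly when $F_w$ misses $X^{(k+1)}$, which holds for general $w$.

Let $u\in N_\Z$ be in the relative interior of a cone $\tau$, and let $y=\lim t^ux$ with $x\in T$. By Lemma \ref{adapt}.2 and continuity, $(x,\xi)\in\Lambda^u$ if and only if $(y,\xi)\in\bar\Lambda$. Also, $w_i(y)$ is a non-zero multiple of $w_i^u(x)$. By \eqref{fiber}, the vector $u$ is critical if and only if $F_w$ meets $O_\tau$. This proves part 2. \hfill$\square$

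\head{Proof of Theorem \ref{exact}.} Take $k=0$ and $A_0=A$. The inequality follows from Proposition \ref{limit}.2, and equality holds if and only if $dg\notin\Delta$. For $\xi\in\gt^*$, consider the form $w_\xi=dg+g\xi\in B$. For a ray $\rho$ of the fan of $X$, let $H_\rho\subset\gt^*$ be the affine hyperplane of those $\xi$ for which $\xi+\nu$ vanishes on $\rho$. We prove that the set $\Delta'=\{\xi\mid w_\xi\in\Delta\}$ is the union of the $H_\rho$ over the rays of $\cF_1$. The theorem follows by taking $\xi=0$.

\smallskip
I. We claim that if $y\in F_{w_\xi}\cap O_\tau$, then $\xi+\nu$ vanishes on $\tau$. Choose $a\in A$ with $\nu=a$ on $\tau$, and put $\bar g=x^{-a}g$. In the trivialization given by $x^a$,
$$w_\xi(y)=d\bar g(y)+\bar g(y)(a+\xi),$$
where $d\bar g(y)\in\tau^\perp$ is the differential of $\bar g|_{O_\tau}$. Suppose $\bar g(y)=0$. Then $(y,d\bar g(y))\in\bar\Lambda$. By Lemma \ref{strata}.2 for a resolution $f$ of $\bar U$, the function $\bar g\circ f$ has a critical zero on some stratum. Bertini's theorem excludes this for general $g$. So $\bar g(y)\ne0$, and Lemma \ref{res} gives $a+\xi\in\tau^\perp$.

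\smallskip
II. By (I), the set $\Delta'$ lies in the union of all $H_\rho$. By Theorem \ref{purity}, its components have codimension at most one. So it is the union of some of the $H_\rho$.

Let $\xi\in H_\rho$ be general. By (I), the fiber $F_{w_\xi}$ misses $X^{(2)}$, and it can meet $D_{\rho'}$ only if $H_{\rho'}=H_\rho$. By Lemma \ref{dim}, the set $F_{w_\xi}\cap D_\rho$ is finite. It is the intersection of $\Lambda_\rho\otimes\cL_0$ with the section $w_\xi|_{D_\rho}$ of $\cL_0\otimes\rho^\perp$. So it is non-empty if and only if the corresponding intersection number is positive. By \eqref{weights}, this number is $\sum_jc_1(\cL_0)^j\cdot\lambda_{j+1}\cdot D_\rho$, the weight of $\rho$ in $\cF_1$. Thus $H_\rho\subset\Delta'$ exactly when $H_\rho=H_{\rho'}$ for a ray $\rho'$ of $\cF_1$. \hfill$\square$

\section{Forbidden forms}\label{swall}

\noindent{\bf Proof of Theorem \ref{wall}.1.} Choose $X$ adapted to $\Lambda$ and refining $\Trop Z(w)$. Let $\tau$ be a $k$-dimensional cone that is not contained in the union in question. We must show that $\overline{Z(w)}\cdot D_\tau=m_\tau$.

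Suppose that $F_w$ meets $D_{\tau'}$ for some $\tau'\supsetneq\tau$. By \eqref{fiber} and Lemma \ref{image}.1, a non-trivial combination of the $w_i$ lies in $\sigma^\perp$ for some $\sigma\supset\tau'$ with $m_\sigma>0$. This contradicts the choice of $\tau$. So the complete variety $F_w\cap D_\tau$ lies in $O_\tau$, and is finite.

Near a point of $O_\tau$, the boundary of $X$ consists of $k$ divisors, whose intersection is $D_\tau$. A component of $F_w$ through this point has dimension at least $k$, and meets $D_\tau$ in a finite set. So it has dimension exactly $k$ and lies in none of these divisors. Hence $\beta_w-[\overline{Z(w)}]$ is supported away from $D_\tau$, and $\overline{Z(w)}\cdot D_\tau=\lambda_k\cdot D_\tau=m_\tau$. \hfill$\square$

\head{Proof of Theorem \ref{wall}.2.} Choose $X_0$ adapted to $\Lambda$, such that $L$ is a union of cones of its fan. Replacing the $w_i$ by linear combinations, we may assume that $w_0=\xi$ is general in $L^\perp$ and that $w_1,\ldots,w_k$ are general in $\gt^*$. By \eqref{fiber}, we have $F_w=G\cup G'$. Here $G=\gamma^{-1}(\xi)$, and $G'$ comes from the combinations with $(c_1,\ldots,c_k)\ne0$.

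\smallskip
I. We first record three properties of these sets.

(i) $\dim(G'\cap O_\tau)\le k-\dim\tau$ for all $\tau$. Indeed, $w_1,\ldots,w_k$ span a general subspace of codimension $n-k-1$ in $\gt^*/\C\xi$. By Kleiman's theorem, the corresponding part of $\Lambda_\tau$ is a cone of dimension at most $k+1-\dim\tau$.

(ii) $\dim(G\cap T)\le k$. Indeed, since $s\le k$, Lemma \ref{image}.2 gives $\dim\gamma^{-1}(L^\perp)\le n-1$, while $\dim L^\perp=n-k-1$.

(iii) If $G$ meets $O_\tau$, then $\tau\subset L$, and $G\cap O_\tau$ lies in finitely many $T_L$-orbits. The first claim follows from Lemma \ref{res}, and the second from Corollary \ref{iso}, because $\xi$ is general.

Now take a modification of $X_0$ that refines $\Trop Z(w)$, and let $X$ be its barycentric subdivision. By Lemma \ref{adapt}.3, the sets $G$ and $G'$ are replaced by their full preimages. So (i)--(iii) hold in $X$ as well.

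\smallskip
II. It follows that $F_w$ has pure dimension $k$, so $\beta_w$ is an effective cycle supported on all of $F_w$. Its components outside $T$ are closures of $T_L$-orbits in the orbits $O_\rho$, for rays $\rho\subset L$. Such a closure is a translate of the toric divisor $E_\rho$ of the smooth toric variety $\overline{T_L}\subset X$. Thus, in $H_{2k}(X)$,
$$\lambda_k-[\overline{Z(w)}]=\sum_{\rho\subset L}a_\rho[E_\rho],$$
where $a_\rho\ge0$, and $a_\rho>0$ exactly when $G$ contains a translate of $E_\rho$.

Let $\psi$ be the function on $L$ that is linear on cones and equals $a_\rho$ at the primitive vector of $\rho$. Let $\tau$ be a $k$-dimensional cone. If $\tau\not\subset L$, then $D_\tau$ misses $\overline{T_L}$. If $\tau\subset L$, then $D_\tau$ meets $\overline{T_L}$ transversally along a toric curve, and the degree of $\sum a_\rho E_\rho$ on this curve is the weight of $\tau$ in the corner locus of $\psi$. This proves the formula for $\Trop_kU-\Trop Z(w)$.

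\smallskip
III. Let $\sigma\subset L$ be a $(k+1)$-dimensional cone of $X_0$. As $\xi$ is general in $\sigma^\perp=L^\perp$, the set $G\subset X_0$ meets $O_\sigma$ if and only if $m_\sigma>0$.

If it does, then $a_\rho>0$ for all rays $\rho$ of $X$ interior to $\sigma$, by Lemma \ref{adapt}.3. Every $(k+1)$-dimensional cone of $X$ inside $\sigma$ has such a ray, so $\sigma$ lies in the support of $\psi$. Conversely, suppose $a_\rho>0$ for a ray $\rho\subset\sigma$. A translate of $E_\rho$ meets the orbit of every $(k+1)$-dimensional cone of $X$ between $\rho$ and $\sigma$. So $G\subset X_0$ meets $O_\sigma$, and $m_\sigma>0$. \hfill$\square$

\section{Discussion}\label{sdisc}

\noindent{\bf One coarse compactification.} Theorem \ref{main} decides when \eqref{GB} holds in all compactifications, or in one fine enough. In a coarse one, the identity may survive for a forbidden form. In Example \ref{ex1}.2, the closure of $Z(w)$ in the toric variety of the octahedron is a complete intersection of two hyperplane sections, as it is for general $w$. We do not know a combinatorial criterion for a prescribed coarse compactification.

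\head{Cancellations.} When the $n_i$ in Corollary \ref{csm} have different signs, we prove only sufficiency. The defects of different $U_i$ may then cancel, and the two curves after Theorem \ref{wall} show that the fans do not determine these defects. What finer invariant of $U$ gives the values of the function $\psi$, and the defect on intersections of several walls?

\head{Other fields.} Lemma \ref{res} recovers $\xi(u)$ from the residue $l\,\xi(u)$, and Lemma \ref{strata} relies on Sard's lemma. Both steps need characteristic zero. Under which tameness assumptions does Theorem \ref{main} hold in characteristic $p$?

\end{document}
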